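\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ol}{\overline}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Bergman-Einstein metrics and logarithmic terms on special analytic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Yau's conjecture on Bergman-Einstein metrics for special analytic polyhedra in $\C^n$, $n\ge 2$: the Bergman metric of such a domain is K\"ahler-Einstein if and only if the domain is biholomorphic to the polydisc. No transversality is assumed on the faces. We also prove an analogue of Ramadanov's conjecture. For a special analytic polyhedron in general position, the Bergman kernel has no logarithmic term exactly when the polyhedron is a free finite quotient of a product of branched covers of the disc.
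\end{abstract}

\section{Introduction}

The Bergman metric of a bounded homogeneous domain is complete and K\"ahler-Einstein. A conjecture attributed to Yau \cite{Y} asserts that no other bounded pseudoconvex domain has this property. For smoothly bounded strongly pseudoconvex domains this is Cheng's conjecture \cite{Ch}. It was proved by Fu-Wong \cite{FW} and Nemirovski-Shafikov \cite{NS} in dimension two, and by Huang-Xiao \cite{HX} in general. Later work covers finite type domains in $\C^2$ (Savale-Xiao \cite{SX}), real analytic boundaries (Hsiao-Huang-Li \cite{HHL}), smooth Reinhardt domains (Yuan \cite{Yu}), and domains with a strongly pseudoconvex polyhedral boundary point (Huang-James-Li \cite{HJL}). All of these domains have strongly pseudoconvex boundary pieces.

This paper treats a class at the opposite extreme. Write $\Delta$ for the unit disc and $\T$ for the unit circle. Let $U\subset\C^n$ be a domain, $n\geq 2$, and let $f=(f_1,\dots,f_n):U\to\C^n$ be holomorphic. A connected component $\Omega$ of $f^{-1}(\Delta^n)$ that is relatively compact in $U$ is called a {\it special analytic polyhedron}. Its faces are Levi-flat, and they may be singular or meet non-transversally. By a theorem of Bishop \cite{Bi}, every pseudoconvex domain is exhausted by such polyhedra. Our main result is the following.

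\begin{theorem}\label{thm1}
The Bergman metric of a special analytic polyhedron in $\C^n$, $n\ge2$, is K\"ahler-Einstein if and only if the polyhedron is biholomorphic to the polydisc.
\end{theorem}

The map $f:\Omega\to\Delta^n$ is proper, so it is a finite branched covering. We denote its branch locus by $\mathcal B\subset\Delta^n$. A Levi-flat face has no local invariants. The obstruction we use is instead the motion of $\mathcal B$ across the {\it edges} $\{\tau\}\times\Ol\Delta$, $\tau\in\T^{n-1}$, of the polydisc. Here the disc factor may occupy any of the $n$ positions; we write it last.

An edge is called {\it regular} if, over some neighborhood $P$ of $\tau$, the set $\mathcal B$ is the intersection of $\Delta^n$ with finitely many disjoint graphs of holomorphic functions $\varphi:P\to\Delta$. Near a point $\omega\in\T$ we use the {\it half-plane coordinate} $i(\omega-\zeta)/(\omega+\zeta)$, which is centered at $\omega$ and has positive imaginary part on $\Delta$. Let $t=(t_1,\dots,t_{n-1})$ be these coordinates at $\tau$.

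Along a regular edge, the discs punctured at the points $\varphi(t)$ form a topologically trivial family once $P$ is small. So each component of the part of $\Omega$ lying over $P\cap\Delta^{n-1}$ extends to a smooth family $\{R_t\}_{t\in P}$ of connected bordered Riemann surfaces, branched over $\Delta$ by $f_n$. Near a point of $\p R_0$, let $w$ be the half-plane coordinate for $f_n$. Let $K(t,w)$ and $\kappa(t,w)$ be the Bergman kernels of $\Omega$ and of $R_t$ on the diagonal, in these coordinates.

\begin{theorem}\label{thm2}
Along a regular edge there are smooth functions $\theta_j(t,w)\ge0$, $1\le j\le n-1$, with the following properties.
\begin{enumerate}
\item[(1)] Put $y_j=\im t_j>0$ and $\sigma_j=4y_j^2\log(1/y_j)$. For $t$ near $0$, locally uniformly in $\im w>0$,
$$
\sum_j\sigma_j\theta_j-C|y|^2\sqrt{\log\tfrac1{|y|}}\ \le\ K\prod_j(4\pi y_j^2)-\kappa\ \le\ \sum_j\sigma_j\,\kappa_{t_j\bar t_j}+C|y|^2 .
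$$
\item[(2)] If $\theta_j(0,\cdot)$ vanishes on an open set, then $\p\varphi/\p t_j(0)=0$ for every branch value $\varphi(t)$ of $R_t\to\Delta$.
\end{enumerate}
\end{theorem}

Thus a moving branch point produces a logarithmic term. The function $\theta_j$ comes from the variation formula of Maitani-Yamaguchi \cite{MY}, and corresponds to the curvature of the family of Bergman spaces studied by Berndtsson \cite{Ber}. The idea that the Einstein equation should exclude a logarithmic term is due to Fu-Wong \cite{FW}. Their argument uses Fefferman's expansion, which is not available here. We linearize the equation and apply Hopf's lemma on the fiber. Branching that reaches the torus $\T^n$ needs a separate argument, as the following example shows.

\begin{example}
Let $\Omega_a=\{|z_1|<1,\ |az_1+z_2^2|<1\}$. Its branch locus is the line $\zeta_2=a\zeta_1$. For $0<|a|<1$ every edge is regular, and Theorem \ref{thm2} gives a logarithmic term. For $|a|=1$ no edge is regular, and Theorem \ref{thm2} does not apply. We rule out this kind of branching by computing a Bergman invariant exactly.
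\end{example}

Ramadanov's conjecture \cite{R} predicts that a strongly pseudoconvex domain whose Bergman kernel has no logarithmic term has spherical boundary. A related problem is to describe the domains with algebraic Bergman kernel. See Bell \cite{Be} for planar domains and Ebenfelt-Xiao-Xu \cite{EXX} for strongly pseudoconvex domains in $\C^2$. Theorem \ref{thm2} answers both questions for special analytic polyhedra in general position.

Let $\mathcal C$ be the critical set of $f$. We say that $\Omega$ is {\it in general position} if $f(\mathcal C\cap\Ol\Omega)\cap\T^n$ has zero $(n-1)$-dimensional measure. For dimension reasons, this holds for the polyhedra $\{|f_j|<r_j\}$ for almost all radii. Put $\varrho=\prod_j(1-|f_j|^2)$.

\begin{theorem}\label{thm3}
For a special analytic polyhedron $\Omega$ in general position, the following are equivalent.
\begin{enumerate}
\item[(a)] The function $\varrho^2K$ is of class $C^2$ up to the boundary near every point of $\Ol\Omega$ lying over some dense subset of $\T^n$.
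\item[(b)] As a covering of $\Delta^n$, the domain $\Omega$ is isomorphic to $(S_1\times\dots\times S_n)/G$. Here each $S_j\to\Delta$ is a finite branched covering, and $G$ is a finite group acting freely, by deck transformations on each factor.
\end{enumerate}
If $f$ is a polynomial map, they are also equivalent to:
\begin{enumerate}
\item[(c)] The Bergman kernel of $\Omega$ is algebraic.
\end{enumerate}
\end{theorem}

We do not settle Yau's conjecture for general domains, nor for polyhedra defined by more than $n$ functions. Section 2 proves Theorem \ref{thm1}, assuming Theorem \ref{thm2}. Sections 3 and 4 prove Theorems \ref{thm2} and \ref{thm3}.

\section{Proof of Theorem \ref{thm1}}

We regard the Bergman space $A^2(\Omega)$ as a space of holomorphic $n$-forms. Then $K$ denotes the coefficient of the kernel form in the coordinates at hand, normalized by Lebesgue measure. The Bergman metric is $g=((\log K)_{j\bar k})$, and $B=\det g/K$ is a biholomorphic invariant. It is multiplicative on products. On the upper half-plane $\HH$ we have $K=1/(4\pi y^2)$ and $B=2\pi$.

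Since $\Omega$ is bounded and pseudoconvex, H\"ormander's theorem \cite{Ho} gives
\begin{equation}\label{hor}
\dist(F,A^2(\Omega))\le C\|\db F\|
\end{equation}
for smooth square integrable $(n,0)$-forms $F$. The differentials $df_j$ are bounded on $\Omega$, so smooth cut-off functions of $f$ have bounded gradients.

Let $D=\{\zeta\in\HH:|\zeta|<r\}$, with $r$ small. Its Bergman kernel is
$$
k_D(\zeta,a)=-\frac1{\pi(\zeta-\bar a)^2}+\frac{r^2}{\pi(r^2-\zeta\bar a)^2}.
$$
Let $\mu_a$ be the probability measure on $D$ with density $|k_D(\cdot,a)|^2/k_D(a,a)$. For $|a|\le r/2$ and $y=\im a\to 0$, the reproducing property and direct integration give
\begin{equation}\label{mom}
\begin{gathered}
\int(\zeta-a)^l\,d\mu_a=0\quad(l\ge1),\qquad \int|\zeta-a|^3\,d\mu_a=O(y^2),\\
\int|\zeta-a|^2\,d\mu_a=4y^2\log\frac1y+O(y^2).
\end{gathered}
\end{equation}

We also use two standard facts. First, if Bergman kernels are locally bounded and converge on the diagonal, then they converge locally with all derivatives. This is Vitali's theorem for their polarizations. Second, the Green function of $R_t$ depends smoothly on $t$. Reflecting it across $\im w=0$ shows that
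\begin{equation}\label{refl}
\kappa(t,w)-\frac1{4\pi(\im w)^2}\quad\text{is smooth in $(t,w)$ up to $\im w=0$.}
\end{equation}

\subsection{The branch locus}

This subsection does not use the Einstein condition. The set $\mathcal B=f(\mathcal C\cap\Omega)$ is empty or a hypersurface in $\Delta^n$. It is also a bounded subanalytic subset of $\C^n$. Hence it has finitely many irreducible components, and its finite intersections with coordinate lines have uniformly bounded cardinality (see \cite{BM}).

Write $f'=(f_1,\dots,f_{n-1})$. Let $Z$ consist of the singular points of $\mathcal C$ and the regular points at which $f'|_{\mathcal C}$ has rank less than $n-1$. Then $f'(Z)$ lies in a countable union of complex manifolds of dimension at most $n-2$. So the compact set $f'(Z\cap\Ol\Omega)$ meets $\T^{n-1}$ in a null set.

Let $\tau\in\T^{n-1}$ lie outside this null set. Only finitely many points $p\in\mathcal C\cap\Ol\Omega$ satisfy $f'(p)=\tau$. At each of them, complete $t$ to coordinates $(t,u)$ with $\mathcal C=\{u=0\}$. Then $\p f_n/\p u$ is a unit times a power of $u$. After multiplying $u$ by a unit, we get
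\begin{equation}\label{normal}
f_n=\varphi_p(t)+u^e,\qquad e\ge2 .
\end{equation}
By compactness, over a neighborhood of $\tau$ the set $\mathcal B$ lies in the union of the graphs of the $\varphi_p$.

We call $\tau$, and its edge, {\it generic} if the following hold in addition:
\begin{itemize}
\item distinct germs $\varphi_p$ have distinct values at $\tau$;
\item if $|\varphi_p|=1$ at $\tau$, then $|\varphi_p|\equiv1$ on $\T^{n-1}$ near $\tau$;
\item if a first partial derivative of $\varphi_p$ vanishes at $\tau$, then it vanishes identically.
\end{itemize}
Locally, these conditions fail only inside a proper real analytic subset. So the generic $\tau$ form an open set of full measure.

Suppose that $\tau$ is generic and $|f_n(p)|=1$. In the half-plane coordinate $w$ at $f_n(p)$, equation (\ref{normal}) becomes $w=\varphi(t)+u^e$, with a new $u$, where $\varphi(0)=0$ and $\varphi$ is real for real $t$. We call $p$ a {\it crossing point} if $\p\varphi/\p t_j(0)>0$ for some $j$. Otherwise each partial derivative is negative at $0$ or identically zero. In that case $\im\varphi\le0$ on $D^{n-1}$, and the graph misses $\Delta^n$. Hence {\it a generic edge without crossing points is regular}.

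\begin{lemma}\label{reach}
The closure of each irreducible component $Y$ of $\mathcal B$ meets a generic edge.
\end{lemma}

\begin{proof}
Let $\psi$ be a holomorphic function on $\Delta^n$ with divisor $Y$. Let $M(s_1,\dots,s_n)$ be the mean of $\log|\psi|$ over the torus with radii $e^{s_j}$. This function is convex and nondecreasing in each variable. By Jensen's formula it is not constant, since $\psi$ has zeros. So the right derivative of $M(s,\dots,s)$ is at least some $c>0$ for $s$ near $0$. By convexity, one of the right partial derivatives of $M$ at $(s,\dots,s)$ is at least $c/n$.

By Jensen's formula again, that partial derivative is the average, over $\tau\in\T^{n-1}$, of the number of zeros of $\psi$ in the closed disc of radius $e^s$ over $e^s\tau$. For almost every $\tau$ these zeros are simple, and their number is uniformly bounded. Thus there are a coordinate direction and a sequence $s_k\to0$ for which the sets
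$$\{\tau\in\T^{n-1}:\ Y\cap(\{e^{s_k}\tau\}\times\Delta)\ne\emptyset\}$$
have measure bounded below. Their upper limit has positive measure, so it contains a generic $\tau$. The edge over this $\tau$ meets $\Ol Y$.
\end{proof}

\begin{lemma}\label{prod}
Suppose that every component of $\mathcal B$ has the form $\{\zeta_j=\text{const}\}$. Then condition (b) of Theorem \ref{thm3} holds. Moreover, $S_j$ is isomorphic to a component of the preimage of any coordinate disc in the $j$-th direction that is not contained in $\mathcal B$.
\end{lemma}

\begin{proof}
We have $\Delta^n\setminus\mathcal B=\prod_j\Delta_j^*$, where each $\Delta_j^*$ is the disc with finitely many punctures. Over this set, $f$ corresponds to a subgroup $H$ of finite index in $\prod_j\pi_1(\Delta_j^*)$. Put $H_j=H\cap\pi_1(\Delta_j^*)$, and let $S_j\to\Delta$ be the branched covering defined by $H_j$. The last assertion of the lemma follows from this definition.

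Each $H_j$ is normal in $H$. So the finite group $G=H/\prod_j H_j$ acts on each $S_j$ by deck transformations. The spaces $(\prod_j S_j)/G$ and $\Omega$ are normal finite coverings of $\Delta^n$ that agree off $\mathcal B$. Hence they are isomorphic.

By the definition of $H_j$, an element of $G$ that acts trivially on all factors but one is the identity. So the fixed set of every other element has codimension at least two. The map $\prod_j S_j\to\Omega$ is therefore a map of manifolds whose Jacobian vanishes at most in codimension two. The Jacobian then has no zeros, and $G$ acts freely.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: Part I}

The Bergman metric of the polydisc is Einstein. For the rest of Section 2, assume that the Bergman metric of $\Omega$ is Einstein. In this part we determine $B$ and exclude crossing points.

\begin{lemma}\label{inv}
$B\equiv(2\pi)^n$ on $\Omega$.
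\end{lemma}

\begin{proof}
The compact set $f(\mathcal C\cap\Ol\Omega)$ meets $\T^n$ in a null set. Take half-plane coordinates at a point of $\T^n$ outside it, and identify one sheet of $\Omega$ over $D^n$ with $D^n$. Let $k$ be the Bergman kernel of $D^n$.

Extended by zero, $k(\cdot,a)$ represents evaluation at $a$ on $A^2(\Omega)$. Hence
$$k(a,a)-K(a,a)=\dist\big(k(\cdot,a),A^2(\Omega)\big)^2.$$
Multiply $k(\cdot,a)$ by a fixed cut-off function equal to $1$ near $0$, and apply (\ref{hor}) and (\ref{mom}). For $a$ near $0$, this bounds the right side by $C|\im a|^2k(a,a)$. The kernel $k-K$ is positive semidefinite, so the Cauchy-Schwarz inequality gives the corresponding bound off the diagonal.

Take $a=x+\zeta v$, where $x\in\mathbb R^n$ is small, $v\in(0,\infty)^n$, and $\zeta\in\HH$ is small. Cauchy's estimates at scale $\im\zeta$ show that the metric, its curvature and $B$ agree at $a$ with those of $D^n$, up to a relative error $O((\im\zeta)^2)$. In particular the Einstein constant is $-1$, which means that $\log B$ is pluriharmonic.

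The function $\log\big(B(x+\zeta v)/(2\pi)^n\big)$ is thus harmonic in $\zeta$ and is $O((\im\zeta)^2)$. By reflection, it vanishes. The points $x+\zeta v$ fill an open set, and the lemma follows by analyticity.
\end{proof}

\begin{lemma}\label{model}
Let $e\ge2$ be an integer, and let $G_e=\{(z,v)\in\C^2:|z|<1,\ |z+v^e|<1\}$. Then $B_{G_e}(0)>4\pi^2$.
\end{lemma}

\begin{proof}
Put $s=1/e$, $z_1=z$ and $z_2=z+v^e$. The domain is invariant under $(z,v)\mapsto(\lambda^ez,\lambda v)$ for $\lambda\in\T$. So $A^2(G_e)$ is the orthogonal sum of the spaces of weighted homogeneous polynomials. At the origin this gives
$$K=\|1\|^{-2},\qquad g_{v\bar v}=\|1\|^2/\|v\|^2,\qquad g_{z\bar v}=0 .$$
An automorphism $\gamma$ of $\Delta$, acting on both $z_1$ and $z_2$, lifts to $G_e$ by $v\mapsto(\gamma'(z_1)\gamma'(z_2))^{s/2}v$. Hence $K(z,0)$ is a constant multiple of $(1-|z|^2)^{-2-2s}$, and $g_{z\bar z}(0)=2+2s$.

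Let $A(x)$ be the area of the intersection of two unit discs whose centers are at distance $x$. Then $A'(x)=-\sqrt{4-x^2}$. Integration by parts gives, for $\alpha>0$,
$$
I(\alpha):=\int_{\Delta^2}|z_1-z_2|^{2\alpha-2}
=\frac\pi\alpha\int_0^2x^{2\alpha}\sqrt{4-x^2}\,dx
=\frac{\pi^24^\alpha\beta(\alpha)}{\alpha(\alpha+1)},
$$
where $\beta(\alpha)=\Gamma(\alpha+\frac12)/(\sqrt\pi\,\Gamma(\alpha+1))$. The covering $G_e\to\Delta^2$ has $e$ sheets, so $\|1\|^2=sI(s)$ and $\|v\|^2=sI(2s)$. Therefore
\begin{equation}\label{Bmodel}
\frac{B_{G_e}(0)}{4\pi^2}=\frac{1+2s}{1+s}\cdot\frac{\beta(s)^2}{\beta(2s)} .
\end{equation}
For $e=2$ this equals $32/(3\pi^2)>1$. For $e\ge3$, note that
$$
(\log\beta)''(\alpha)=\int_0^\infty\frac{x\exp(-\alpha x)}{1+\exp(x/2)}\,dx\le\frac1{2(\alpha+1/4)^2},
$$
because $1+\exp(x/2)\ge2\exp(x/4)$. So $\log\beta(\alpha)+\frac12\log(1+4\alpha)$ is concave, and it vanishes at $0$. It follows that $\beta(s)^2/\beta(2s)\ge\sqrt{1+8s}/(1+4s)$. Finally,
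$$
(1+2s)^2(1+8s)-(1+s)^2(1+4s)^2=s(2+3s-8s^2-16s^3)>0
$$
for $0<s\le1/3$. Hence (\ref{Bmodel}) exceeds $1$.
\end{proof}

The next lemma uses the scaling method; compare Kim-Yu \cite{KY}.

\begin{lemma}\label{nocross}
There are no crossing points. Consequently, every generic edge is regular.
\end{lemma}

\begin{proof}
Let $p$ be a crossing point, with $w=\varphi(t)+u^e$ and, say, $b=\p\varphi/\p t_1(0)>0$. Let $V_+$ be the set of $(t,u)$ with $(t,w)\in D^n$. It is a branched covering of $D^n$ with a point of total ramification, so it is connected. It lies in $f^{-1}(\Delta^n)$, and it meets $\Omega$ because $p\in\Ol\Omega$. Hence $V_+$ is a component of the part of $\Omega$ lying over $D^n$.

For small $\delta>0$, define coordinates $(\zeta',v)=(\zeta_1,\dots,\zeta_{n-1},v)$ on $V_+$ by
$$
t_1=\delta\zeta_1/b,\qquad t_j=\delta^2\zeta_j\quad(2\le j\le n-1),\qquad u=\delta^{1/e}v .
$$
Put $\zeta_n=w/\delta=\varphi_\delta(\zeta')+v^e$. Then $\varphi_\delta\to\zeta_1$ locally uniformly as $\delta\to0$, and $|\varphi_\delta|\le C|\zeta'|$ on $V_+$. In these coordinates $V_+$ eventually contains each compact subset of
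$$
X=\{\zeta'\in\HH^{n-1},\ \im(\zeta_1+v^e)>0\}.
$$
Apply the Cayley transform to the $\zeta_j$, and multiply $v$ by a constant times $((\zeta_1+i)(\zeta_n+i))^{-1/e}$, where now $\zeta_n=\zeta_1+v^e$. This identifies $X$ with $G_e\times\Delta^{n-2}$.

Let $K_\delta$ be the kernel of $\Omega$ in the coordinates $(\zeta',v)$. We claim that $K_\delta\to K_X$. By monotonicity, the $K_\delta$ are locally bounded and $\limsup K_\delta\le K_X$ on the diagonal.

For the reverse inequality, recall that polynomials are dense in $A^2(G_e\times\Delta^{n-2})$. On $X$ they become forms $\Phi(\zeta,v)\,d\zeta'\wedge dv$, where $\Phi$ is a polynomial in $v$ whose coefficients are bounded holomorphic functions of $\zeta\in\HH^n$. Multiply them by $\prod_{j=1}^n(1-i\epsilon\zeta_j)^{-N}$, with $N$ large and $\epsilon$ small. The resulting forms are still dense.

Fix such a $\Phi$, and define a form $F_\delta$ on $V_+$ by the same formula, with $\zeta_n=\varphi_\delta+v^e$. Since $|v|^e\le C|\zeta|$, its coefficient is at most $C(1+|\zeta'|+|v|)^{-n-1}$, uniformly in $\delta$. By dominated convergence, $\|F_\delta\|\to\|\Phi\|_X$. Moreover, the norm of $F_\delta$ outside any fixed neighborhood of $p$ tends to zero. A fixed cut-off function of $(t,w)$ and (\ref{hor}) now give elements of $A^2(\Omega)$ at distance $o(1)$ from $F_\delta$. Their norms tend to $\|\Phi\|_X$, and their coefficients tend to $\Phi$ locally uniformly on $X$. Hence $\liminf K_\delta\ge K_X$, which proves the claim.

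By Lemma \ref{inv}, it follows that $B_X\equiv(2\pi)^n$. Thus $B_{G_e}\equiv4\pi^2$, which contradicts Lemma \ref{model}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: Part II}

\begin{lemma}\label{flat}
Let $\{R_t\}$ be any of the families along a generic edge. Then the $R_t$ are discs, and their branch values are independent of $t$.
\end{lemma}

\begin{proof}
The edge is regular by Lemma \ref{nocross}. We show that $\theta_1(0,\cdot)=0$; the other indices are treated in the same way. For $\zeta\in\HH^{n-1}$, put $\eta=\im\zeta$ and
$$t=(\delta\zeta_1,\delta^2\zeta_2,\dots,\delta^2\zeta_{n-1}).$$
Write the kernel of $\Omega$ in the coordinates $(\zeta,w)\in\HH^{n-1}\times D$ as
$$
K_\delta=\exp(\phi_\delta+\varepsilon_\delta),\qquad \phi_\delta=\log\kappa(t,w)-\sum_j\log(4\pi\eta_j^2).
$$
Let $\sigma=4\delta^2\log(1/\delta)$. By Theorem \ref{thm2}(1), locally uniformly as $\delta\to0$,
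\begin{equation}\label{squeeze}
\eta_1^2\,\frac{\theta_1}{\kappa}(0,w)+o(1)\ \le\ \frac{\varepsilon_\delta}\sigma\ \le\ \eta_1^2\,\frac{\kappa_{t_1\bar t_1}}{\kappa}(0,w)+o(1).
\end{equation}
In particular $K_\delta$ converges, and $\varepsilon_\delta\to0$ locally with all derivatives.

Passing to the limit in Lemma \ref{inv} gives $(\log\kappa)_{w\bar w}=2\pi\kappa$ at $t=0$. By analyticity and (\ref{refl}), $\pi\kappa|dw|^2$ is a complete metric of curvature $-4$ on $R_0$. We now use the argument behind Lu's theorem \cite{Lu}. The pull-back of the Bergman kernel of $R_0$ to the universal cover $\Delta$ agrees with $K_\Delta$ on the diagonal, hence everywhere. So every deck transformation $\gamma$ satisfies $\gamma'(z)K_\Delta(\gamma z,\cdot)=K_\Delta(z,\cdot)$, which forces $\gamma z=z$. Thus $R_0$ is a disc. Then so is every $R_t$, and
$$(\log\kappa)_{w\bar w}=2\pi\kappa\quad\text{for all }t.$$

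In the complex Hessian of $\phi_\delta$, the $\zeta$-block is $\mathrm{diag}(1/(2\eta_j^2))+O(\delta^2)$. The mixed entries are $O(\delta)$, and the last entry is $2\pi\kappa$. Hence
$$\log\det\p\db\phi_\delta=\phi_\delta+n\log 2\pi+O(\delta^2),$$
locally with all derivatives. By Lemma \ref{inv}, $\phi_\delta+\varepsilon_\delta$ satisfies the same equation with no error. Subtracting, we obtain a linear elliptic equation for $\varepsilon_\delta$. Its coefficients converge smoothly, and its right side is $O(\delta^2)=o(\sigma)$.

By (\ref{squeeze}) and interior estimates, a subsequence of $\varepsilon_\delta/\sigma$ converges on $\HH^{n-1}\times D$ to a solution $E$ of
$$
LE:=\sum_j2\eta_j^2E_{\zeta_j\bar\zeta_j}+\frac{E_{w\bar w}}{2\pi\kappa(0,w)}-E=0 .
$$
By (\ref{squeeze}) and (\ref{refl}),
$$0\le\frac{\theta_1}{\kappa}(0,w)\le \frac{E(\zeta,w)}{\eta_1^2}\le C(\im w)^2 .$$

For $\lambda_j>0$ and $b_j\in\mathbb R$, the functions
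$$\lambda_1^{-2}E(\lambda_1\zeta_1+b_1,\dots,\lambda_{n-1}\zeta_{n-1}+b_{n-1},w)$$
also solve this equation, and they are locally uniformly bounded. So their infimum is a continuous supersolution. That infimum is $\eta_1^2m(w)$, where $m(w)=\inf_\zeta E(\zeta,w)/\eta_1^2$. Since $L(\eta_1^2m)=\eta_1^2m_{w\bar w}/(2\pi\kappa)$, the function $m$ is superharmonic on $D$.

Now $0\le m\le C(\im w)^2$, so Hopf's lemma gives $m\equiv0$. Hence $\theta_1(0,\cdot)=0$ on $D$. By Theorem \ref{thm2}(2), all first derivatives of the branch values vanish at $t=0$. Since the edge is generic, they vanish identically.
\end{proof}

We can now finish the proof. Let $Y$ be a component of $\mathcal B$. By Lemmas \ref{reach} and \ref{nocross}, $Y$ contains an open piece of the graph of a branch value along a generic edge. By Lemma \ref{flat} this value is constant, so $Y$ has the form $\{\zeta_j=\text{const}\}$. Lemma \ref{prod} gives $\Omega\cong(\prod_j S_j)/G$ with $G$ acting freely, and each $S_j$ is a disc by Lemma \ref{flat}. A finite group acting on each factor of a polydisc has a fixed point. So $G$ is trivial and $\Omega\cong\Delta^n$. \qed

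\section{Proof of Theorem \ref{thm2}}

Fix $w_0\in D$, and let $o_t\in R_t$ be the point with coordinate $w_0$. Let $k_t$ be the holomorphic $1$-form on $R_t$ that represents evaluation at $o_t$. Thus $\|k_t\|^2=\kappa(t,w_0)$.

The form $k_t\wedge dt$, where $dt=dt_1\wedge\dots\wedge dt_{n-1}$, is smooth on the closed family and holomorphic along the fibers. So the derivatives $\db_jk_t=\p k_t/\p\bar t_j$, and their iterates, are holomorphic $1$-forms on $R_t$ that do not depend on the choice of fiber coordinate. We define
$$
\theta_j(t,w_0)=\kappa_{t_j\bar t_j}(t,w_0)-\|\db_jk_t\|^2 .
$$

\subsection{Proof of Theorem \ref{thm2}: Part I}

We first prove that $\theta_j\ge0$ and that (2) holds. Freeze all parameters but $t_j$, and write $t$ for $t_j$. Let $z$ denote a local holomorphic fiber coordinate, with $z=w-w_0$ near $o_t$.

Let $h(t,\cdot)$ be the harmonic function on $R_t\setminus\{o_t\}$ that vanishes on $\p R_t$ and for which $h+1/(\pi\bar z)$ is smooth at $o_t$. Stokes' theorem shows that $h_z\,dz=k_t$. The following identity is the Levi-flat case of the formula of Maitani-Yamaguchi \cite{MY}. We include a proof.

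\begin{lemma}\label{var}
$\theta_j=\int_{R_t}|h_{t\bar z}|^2\,dA(z)$.
\end{lemma}

\begin{proof}
The closed form $\Xi=\p\db h$ on the total space extends smoothly across $z=0$, and it has no $dz\wedge d\bar z$ component. For a test function $\psi(t)$ we thus have $\p\db\psi\wedge\Xi=0$. Off $z=0$, it follows that
$$
d\big[(\psi\,\db\bar h+\bar h\,\p\psi)\wedge\Xi\big]=\psi\,\p\db\bar h\wedge\Xi=4\psi\,\big(|h_{z\bar t}|^2+|h_{t\bar z}|^2\big)\,dA(z)\,dA(t).
$$
Integrate this over the family with $\{|z|<\epsilon\}$ removed.

On the outer boundary, take $f_n$ as the fiber coordinate. There $h=h_t=h_{\bar t}=h_{t\bar t}=0$, and $df_n\wedge d\bar f_n$ restricts to zero. So this boundary contributes nothing.

On $|z|=\epsilon$, only the pole $-1/(\pi z)$ of $\bar h$ contributes in the limit. Since $h_z(t,0)=\kappa$, its contribution is
$$-4\int\psi_t\,\kappa_{\bar t}\,dA(t)=4\int\psi\,\kappa_{t\bar t}\,dA(t).$$
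Hence $\kappa_{t\bar t}=\int_{R_t}(|h_{z\bar t}|^2+|h_{t\bar z}|^2)\,dA$. The first term on the right is $\|\db_jk_t\|^2$.
\end{proof}

Suppose that $\theta_j(0,w_0)=0$. Away from the ramification points, consider the derivative of $h$ in $t$ with $f_n$ held fixed. It is smooth at $o_0$. By Lemma \ref{var} it is holomorphic on $R_0$ minus the ramification points. It vanishes on $\p R_0$, so it vanishes identically.

Near a ramification point $p$, write $f_n=\varphi(t)+u^e$ with $e\ge2$. In the coordinates $(t,u)$, this vanishing reads
$$
h_t-\frac{\varphi'(0)}{e\,u^{e-1}}\,h_u=0 .
$$
Since $h_t$ is bounded near $p$, we get $\varphi'(0)\,k_0(p)=0$. As a function of $w_0$, the value $k_0(p)$ is antiholomorphic and not identically zero. So if $\theta_j(0,\cdot)$ vanishes on an open set, then $\varphi'(0)=0$. This proves (2).

\subsection{Proof of Theorem \ref{thm2}: Part II}

We now prove (1) at a point $(a,w_0)$, with $a\in D^{n-1}$ near $0$ and $y=\im a$. Put
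$$q(t)=\prod_jk_D(t_j,a_j),\qquad \mu=\mu_{a_1}\otimes\dots\otimes\mu_{a_{n-1}} .$$
The part of the family over $D^{n-1}$ is an open subset of $\Omega$. Let $F=q(t)\,k_t\wedge dt$ there, and let $F=0$ on the rest of $\Omega$. By Fubini's theorem, $F$ represents evaluation at $(a,w_0)$ on $A^2(\Omega)$. Hence
\begin{equation}\label{pyth}
K(a,w_0)=\|F\|^2-\dist(F,A^2(\Omega))^2 .
\end{equation}
Taylor's formula at $a$ and (\ref{mom}) give
\begin{equation}\label{norm}
\frac{\|F\|^2}{q(a)}=\int\kappa(t,w_0)\,d\mu(t)=\kappa(a,w_0)+\sum_j\sigma_j\,\kappa_{t_j\bar t_j}(a,w_0)+O(|y|^2).
\end{equation}
Since $q(a)\prod_j(4\pi y_j^2)=1+O(|y|^2)$, the upper bound in (1) follows.

For the lower bound, put
$$
\tilde k_t=\sum_{|\alpha|\le2}\frac{(\bar a-\bar t)^\alpha}{\alpha!}\,\db^{\alpha}k_t .
$$
Then $\db_j\tilde k_t=O(|t-a|^2)$. Let $\chi(t)$ be a fixed cut-off function, equal to $1$ near $0$ and supported in $\{\max_j|t_j|<r\}$. The form $\tilde F=\chi q\,\tilde k_t\wedge dt$, extended by zero, is smooth on $\Omega$. By (\ref{mom}),
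$$
\frac{\|\db\tilde F\|^2}{q(a)}=O(|y|^2),\qquad
\frac{\|F-\tilde F\|^2}{q(a)}=\sum_j\sigma_j\|\db_jk_a\|^2+O(|y|^2).
$$
In the second formula the mixed quadratic terms integrate to zero, because $\mu$ is a product measure with mean $a$.

By (\ref{hor}), we have $\dist(F,A^2(\Omega))\le\|F-\tilde F\|+C\|\db\tilde F\|$. Therefore
$$
\frac{\dist(F,A^2(\Omega))^2}{q(a)}\le\sum_j\sigma_j\|\db_jk_a\|^2+C|y|^2\sqrt{\log(1/|y|)} .
$$
Together with (\ref{pyth}) and (\ref{norm}), this gives the lower bound. All constants are locally uniform in $w_0$. \qed

\section{Proof of Theorem \ref{thm3}}

At a crossing point, the set $V_+$ in the proof of Lemma \ref{nocross} lies in $\Omega$; that step did not use the Einstein condition. So $f(\mathcal C\cap\Ol\Omega)$ would contain the real hypersurface $w=\varphi(t)$ of $\T^n$. General position excludes this. Hence every generic edge is regular.

Consider a family $\{R_t\}$ along a generic edge. Put $t(\delta)=(i\delta,\dots,i\delta)$ and
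$$
\Psi(\delta)=(4\pi\delta^2)^{n-1}K(t(\delta),w)-\kappa(t(\delta),w).
$$
By Theorem \ref{thm2}(1),
\begin{equation}\label{two}
\Big(4\sum_j\theta_j(0,w)+o(1)\Big)\,\delta^2\log\frac1\delta\ \le\ \Psi(\delta)\ \le\ C\delta^2\log\frac1\delta .
\end{equation}

Assume (a). By the compactness of $\Ol\Omega$, the dense subset of $\T^n$ may be taken open. So for a dense set of generic $\tau$, every family along the edge over $\tau$ has a boundary point near which $\varrho^2K$ is $C^2$. For $w$ near that point, $\Psi$ is $C^2$ up to $\delta=0$. By (\ref{two}), $\Psi(0)=\Psi'(0)=0$, and so $\Psi=O(\delta^2)$.

Assume instead (c), with $f$ polynomial. Then the first term of $\Psi$ is a bounded algebraic function of $\delta$, so it has a Puiseux expansion. The second term is smooth. By (\ref{two}), $\Psi$ has no term of order less than two. Again $\Psi=O(\delta^2)$.

In either case, (\ref{two}) gives $\theta_j(0,w)=0$ for all $j$ and all $w$ in an open set. By Theorem \ref{thm2}(2) and genericity, the branch values are constant along a dense set of generic edges. Let $Y$ be a component of $\mathcal B$. By Lemma \ref{reach}, $Y$ contains a piece of the graph of a branch value along some generic edge, and hence along all nearby edges. Thus $Y$ has the form $\{\zeta_j=\text{const}\}$, and Lemma \ref{prod} gives (b).

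Conversely, assume (b). The pull-back of the kernel form of $\Omega$ to $\prod_j S_j$ is
$$
\sum_{\gamma\in G}\ \prod_{j=1}^n(\gamma_j\times\mathrm{id})^*K_{S_j}.
$$
Each map $S_j\to\Delta$ extends by reflection to a map from the Schottky double of $S_j$ onto $\mathbb P^1$. The form $K_{S_j}$ extends meromorphically to the product of the double with its conjugate. On $\Ol S_j\times\Ol S_j$, its only singularity is the double pole along the boundary diagonal (see \cite{SS}).

A nontrivial deck transformation $\gamma_j$ has no fixed point on $\p S_j$. So $\varrho^2K$ is real analytic up to the boundary at all points over $\T^n\setminus f(\mathcal C\cap\Ol\Omega)$, which gives (a). The same formula shows that the kernel is algebraic in the coordinates $f_1,\dots,f_n$. If $f$ is polynomial, this gives (c). \qed

\begin{thebibliography}{HHL}

\bibitem[Be]{Be} S. Bell, Finitely generated function fields and complexity in potential theory in the plane, Duke Math. J. 98 (1999), 187--207.

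\bibitem[Ber]{Ber} B. Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, Ann. of Math. 169 (2009), 531--560.

\bibitem[BM]{BM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem[Bi]{Bi} E. Bishop, Mappings of partially analytic spaces, Amer. J. Math. 83 (1961), 209--242.

\bibitem[Ch]{Ch} S.-Y. Cheng, Open problems, Conference on Nonlinear Problems in Geometry, Katata, 1979.

\bibitem[EXX]{EXX} P. Ebenfelt, M. Xiao and H. Xu, Algebraicity of the Bergman kernel, Math. Ann. (2024).

\bibitem[FW]{FW} S. Fu and B. Wong, On strictly pseudoconvex domains with K\"ahler-Einstein Bergman metrics, Math. Res. Lett. 4 (1997), 697--703.

\bibitem[Ho]{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the $\db$ operator, Acta Math. 113 (1965), 89--152.

\bibitem[HHL]{HHL} C.-Y. Hsiao, X. Huang and X. Li, Localization of Bergman kernels and the Cheng-Yau conjecture on real analytic pseudoconvex domains, arXiv:2604.05542.

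\bibitem[HJL]{HJL} X. Huang, S. James and X. Li, On the Bergman metric of a pseudoconvex domain with a strongly pseudoconvex polyhedral boundary point, arXiv:2512.08275.

\bibitem[HX]{HX} X. Huang and M. Xiao, Bergman-Einstein metrics, a generalization of Kerner's theorem and Stein spaces with spherical boundaries, J. Reine Angew. Math. 770 (2021), 183--203.

\bibitem[KY]{KY} K.-T. Kim and J. Yu, Boundary behavior of the Bergman curvature in strictly pseudoconvex polyhedral domains, Pacific J. Math. 176 (1996), 141--163.

\bibitem[Lu]{Lu} Q.-K. Lu, On K\"ahler manifolds with constant curvature, Acta Math. Sinica 16 (1966), 269--281.

\bibitem[MY]{MY} F. Maitani and H. Yamaguchi, Variation of Bergman metrics on Riemann surfaces, Math. Ann. 330 (2004), 477--489.

\bibitem[NS]{NS} S. Nemirovski and R. Shafikov, Conjectures of Cheng and Ramadanov, Russian Math. Surveys 61 (2006), 780--782.

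\bibitem[R]{R} I. P. Ramadanov, A characterization of the balls in $\C^n$ by means of the Bergman kernel, C. R. Acad. Bulgare Sci. 34 (1981), 927--929.

\bibitem[SX]{SX} N. Savale and M. Xiao, K\"ahler-Einstein Bergman metrics on pseudoconvex domains of dimension two, Duke Math. J. (2025).

\bibitem[SS]{SS} M. Schiffer and D. C. Spencer, {\it Functionals of Finite Riemann Surfaces}, Princeton University Press, 1954.

\bibitem[Y]{Y} S.-T. Yau, Problem section, in {\it Seminar on Differential Geometry}, Ann. of Math. Stud. 102, Princeton University Press, 1982, 669--706.

\bibitem[Yu]{Yu} Y. Yuan, Yau's conjecture on smooth Reinhardt domains, arXiv:2608.23089.

\end{thebibliography}

\end{document}
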